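\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Computing Continuous Dynamic Time Warping of Time Series\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Continuous Dynamic Time Warping (CDTW) compares two time series, viewed as polygonal curves on the real line, by integrating the distance between matched points over the best continuous matching. It tolerates both uneven sampling and outliers. However, it has been far more expensive to compute than Dynamic Time Warping or the Fr\'echet distance. The fastest known exact algorithm, due to Buchin, Nusser and Wong, takes $\Oh(n^5)$ time for curves with at most $n$ vertices.

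We give a deterministic exact algorithm that takes $\Oh(n^2\log^2 n)$ time. For curves with $n$ and $m$ vertices, a variant takes $\Oh(nm\log^3(n+m))$ time. The key is an exchange argument. After a linear number of extra vertices are inserted into the curves, some optimal path in the parameter space can be cut, at points from a fixed set of size $\Oh(nm)$, into pieces that each stay within one row or one column.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Prices, heartbeats and ground motion are all recorded as time series, and many ways of analysing such data begin by measuring how similar two series are. The standard measure is Dynamic Time Warping (DTW)~\cite{Vintsyuk}, which matches the samples of the two series in order and adds up the distances between matched samples. Since only samples are matched, the result depends on how densely each series was sampled. The Fr\'echet distance~\cite{AltGodau} removes this dependence by interpolating between samples and matching the resulting curves continuously. It reports only the largest matched distance, though, so one bad measurement can determine its value.

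Continuous Dynamic Time Warping (CDTW), also called the integral Fr\'echet distance~\cite{Brakatsoulas,BuchinThesis}, matches the curves continuously and integrates the matched distances. It has been used for map matching~\cite{Brakatsoulas} and for trajectory clustering~\cite{Brankovic}, where the data are both noisy and unevenly sampled.

The obstacle to using CDTW is its running time. The classical algorithms for DTW and the Fr\'echet distance take $\Oh(n^2)$ and $\Oh(n^2\log n)$ time~\cite{Vintsyuk,AltGodau}. For CDTW of one-dimensional curves, Buchin, Nusser and Wong~\cite{BNW} gave the first exact polynomial-time algorithm. It takes $\Oh((n+m)^5)$ time for curves with $n$ and $m$ vertices, and they asked for a better bound. As far as we know, none has been obtained since.

In this work, we compute the same quantity exactly in $\Oh((n+m)^2\log^2(n+m))$ time, and also in $\Oh(nm\log^3(n+m))$ time (Theorem~\ref{thm:main}). This brings CDTW of time series within a polylogarithmic factor of the classical algorithm for DTW. The algorithm is deterministic and needs no general position assumption. Its running time, measured on a real RAM with square roots, does not depend on the coordinates.

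\subsection{Related work}
\label{sec:related}

The closest work is~\cite{BNW}. From it we take the formulation of the problem, the notion of a valley, and the description of optimal paths inside one cell (Lemma~\ref{lem:cell}). That description goes back to Maheshwari, Sack and Scheffer~\cite{MSS}, who gave a pseudo-polynomial $(1+\varepsilon)$-approximation algorithm.

Later work has concentrated on curves in the plane. Buchin, Buchin, Swiadek and Wong studied how the choice of norm affects exact computation~\cite{BBSW1}, and gave a $5$-approximation under the $\mathcal L_1$ norm in $\Oh(n^5)$ time~\cite{BBSW2}. Erg\"ur and Khowala~\cite{EK} gave an approximation scheme for a squared Euclidean variant on piecewise algebraic curves. These results do not improve the exact one-dimensional bound.

A discrete relative of our problem is DTW of run-length encoded strings, where the cost is constant on each cell of a grid. Froese, Jain, Rymar and Weller~\cite{Froese} solved it in cubic time by restricting paths to a set of special points on cell boundaries. Boneh, Golan, Mozes and Weimann~\cite{Boneh} obtained near-quadratic time. We also use special points, but in our setting the cost varies within a cell, and both the points and the proof that they suffice are different.

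We use three standard techniques. Lemma~\ref{lem:column} is a continuous form of the level-by-level solution of isotonic regression, see for example~\cite{HQ}. The last part of our propagation step is the stack method for dynamic programs with a Monge-type property~\cite{HL,GG}. The bound for curves of unequal complexity uses persistent search trees~\cite{ST}.

\section{Preliminaries}
\label{sec:preliminaries}

Let $P$ and $Q$ be polygonal curves in $\mathbb R$ with $n$ and $m$ vertices, and with arc lengths $p$ and $q$. We delete edges of length zero. We assume $p,q>0$, as otherwise there is only one alignment and its cost is easily summed. We parametrise the curves by arc length, as $P:[0,p]\to\mathbb R$ and $Q:[0,q]\to\mathbb R$, and identify each vertex with its parameter. On each edge the derivative is $1$ or $-1$, and we call the edge \emph{rising} or \emph{falling} accordingly. We refer to the values $P(x)$ and $Q(y)$ as \emph{levels}. Following~\cite{BNW},
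\[
  d_{CDTW}(P,Q)=\inf_{\alpha,\beta}\int_0^1 |P(\alpha(z))-Q(\beta(z))|\cdot\big(\alpha'(z)+\beta'(z)\big)\,dz,
\]
where $\alpha$ and $\beta$ range over differentiable non-decreasing maps from $[0,1]$ onto $[0,p]$ and $[0,q]$.

\subsection{Parameter space}

The \emph{parameter space} is the rectangle $[0,p]\times[0,q]$ with the height function $h(x,y)=|P(x)-Q(y)|$. For points $s=(x_s,y_s)$ and $t=(x_t,y_t)$, write $s\le t$ if $x_s\le x_t$ and $y_s\le y_t$. A \emph{path} from $s$ to $t$ is a curve $\gamma(z)=(x(z),y(z))$ from $s$ to $t$ whose coordinates are non-decreasing and satisfy $x(z)+y(z)=z$. Put
\[
  \cost(\gamma)=\int_{x_s+y_s}^{x_t+y_t}h(\gamma(z))\,dz .
\]
Let $\dist(s,t)$ be the least cost of a path from $s$ to $t$, and call a path of this cost \emph{optimal}. Optimal paths exist by the Arzel\`a--Ascoli theorem, since the coordinates are $1$-Lipschitz and the cost is continuous under uniform convergence. Subpaths of optimal paths are optimal.

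By~\cite[Section~2.1]{BNW}, $d_{CDTW}(P,Q)$ is the infimum of the cost over differentiable paths from $(0,0)$ to $(p,q)$. Every path is a uniform limit of differentiable ones, because the Bernstein polynomials of $x(z)$ keep its end values and have derivative in $[0,1]$. Hence
\[
  d_{CDTW}(P,Q)=\dist\big((0,0),(p,q)\big).
\]

The vertical lines through the vertices of $P$ cut the parameter space into \emph{columns}, and the horizontal lines through the vertices of $Q$ cut it into \emph{rows}. A \emph{cell} is the intersection of a column and a row. All of these sets are closed. We use two symmetries. Exchanging $P$ and $Q$ exchanges rows and columns. Negating both curves exchanges rising and falling edges and leaves $h$ unchanged.

\subsection{Properties of a cell}

A cell is \emph{parallel} if its two edges are both rising or both falling, and \emph{opposite} otherwise. On a parallel cell we have $h(x,y)=|x-y-c|$ for a constant $c$. We call $x-y=c$ the \emph{valley line} of the cell. Its intersection with the cell, which may be empty, is the \emph{valley}. The next lemma is from~\cite[Section~3.3]{BNW}, see also~\cite{MSS}. We include a proof because we need uniqueness.

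\begin{lemma}
\label{lem:cell}
Let $s\le t$ lie in one cell, and let $B=[x_s,x_t]\times[y_s,y_t]$. If the cell is opposite, all paths from $s$ to $t$ have equal cost. If it is parallel with valley line $\ell$, the optimal path from $s$ to $t$ is unique and has the following form.
\begin{enumerate}
\item If $\ell$ meets $B$, the path follows a side of $B$ from $s$ to $\ell$, then follows $\ell$, and then follows a side of $B$ to $t$. Each part may have length zero.
\item If $\ell$ misses $B$, the path follows two sides of $B$ through the corner nearest to $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an opposite cell, $h$ depends only on $x+y=z$. On a parallel cell, $h(\gamma(z))=|2x(z)-z-c|$, and every path satisfies
\[
  \max(x_s,z-y_t)\le x(z)\le\min(x_t,z-y_s).
\]
For each $z$, the unique best value of $x(z)$ is the median of these two bounds and $(z+c)/2$. All three are non-decreasing and $1$-Lipschitz in $z$. So their median defines a path, and it is the path described. Any other path has height at least as large for every $z$, and strictly larger on an interval.
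\end{proof}

\subsection{Properties of a column}
\label{sec:column}

Fix a column whose edge of $P$ is rising. On this column $P(x)-x$ is constant, so we may write its points as $(a,y)$, where $a=P(x)$ is the level. Fix any $\mu\in[0,q]$. For all real $a$ and all $0\le y\le y'\le q$, define
\[
  \Phi(a,y)=\int_\mu^y|a-Q(w)|\,dw,\qquad
  W(a,y)=|a-Q(y)|-\partial_a\Phi(a,y),\qquad
  M_{y,y'}(a)=\min_{w\in[y,y']}W(a,w).
\]
These functions depend on $Q$ and $\mu$, but not on the column. Since $Q$ takes each value finitely often, $\partial_a\Phi(a,y)=\int_\mu^y\sgn(a-Q(w))\,dw$ is continuous. Thus $\Phi$ is continuously differentiable, and $W$ and $M_{y,y'}$ are continuous.

Let $r^+(a;y,y')$ be the total length of the parts of $[y,y']$ on which $Q$ is rising and above level $a$. Let $r^-(a;y,y')$ be the total length on which it is rising and below level $a$. For all but finitely many $y$ we have $\partial_yW(a,y)=(1+Q'(y))\sgn(Q(y)-a)$, and therefore
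\begin{equation}
\label{eq:W}
  W(a,y')-W(a,y)=2r^+(a;y,y')-2r^-(a;y,y').
\end{equation}
In particular, this difference is non-increasing in $a$.

\begin{lemma}
\label{lem:column}
Let $s=(a_s,y_s)\le t=(a_t,y_t)$ lie in the column. Then
\[
  \dist(s,t)=\Phi(t)-\Phi(s)+\int_{a_s}^{a_t}M_{y_s,y_t}(a)\,da .
\]
Moreover, if $\eta(a)$ is the largest $y$-coordinate at level $a$ of an optimal path from $s$ to $t$, then $W(a,\eta(a))=M_{y_s,y_t}(a)$ for almost every $a\in[a_s,a_t]$.
\end{lemma}

\begin{proof}
Let $\gamma(z)=(a(z),y(z))$ be any path from $s$ to $t$, and define $\eta$ from $\gamma$ as in the statement. Since $\partial_y\Phi=h$ and $a'+y'=1$, for almost every $z$ we have
\[
  h(\gamma(z))=\frac{d}{dz}\Phi(\gamma(z))+W(\gamma(z))\,a'(z).
\]
On the vertical segments of $\gamma$ we have $a'=0$, and elsewhere $y(z)=\eta(a(z))$. Integrating gives
\[
  \cost(\gamma)=\Phi(t)-\Phi(s)+\int_{a_s}^{a_t}W(a,\eta(a))\,da .
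\]
The integrand is at least $M_{y_s,y_t}(a)$. Both claims follow once we find a path that attains this bound almost everywhere.

Let $\eta^*(a)$ be the largest minimiser of $W(a,\cdot)$ on $[y_s,y_t]$. For $a<b$ and $y_s\le y<\eta^*(a)$, equation~\eqref{eq:W} gives
\[
  W(b,\eta^*(a))-W(b,y)\le W(a,\eta^*(a))-W(a,y)\le0 .
\]
So $y\ne\eta^*(b)$, which shows that $\eta^*$ is non-decreasing. Its graph, completed by vertical segments at its jumps and its two ends, is the required path.
\end{proof}

\begin{observation}
\label{obs:threshold}
For $y\le y'\le y''$, the function $M_{y,y'}-M_{y',y''}$ is non-decreasing. Hence it has a \emph{threshold} $\tau\in[-\infty,\infty]$, meaning that it is at most $0$ to the left of $\tau$ and at least $0$ to the right of $\tau$. The function $M_{y,y''}$ equals $M_{y,y'}$ to the left of $\tau$ and $M_{y',y''}$ to the right.
\end{observation}

\begin{proof}
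By~\eqref{eq:W}, $M_{y,y'}-W(\cdot,y')$ is a minimum of non-decreasing functions, and $M_{y',y''}-W(\cdot,y')$ is a minimum of non-increasing functions. Also, $M_{y,y''}=\min(M_{y,y'},M_{y',y''})$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

The algorithm of~\cite{BNW} computes the distance from $(0,0)$ to every point of every cell boundary. These distances form piecewise quadratic functions, and the $\Oh((n+m)^5)$ bound counts their pieces. We never construct these functions. Our dynamic program stores at most six numbers per cell. In exchange, one of its transitions may cross many cells, as long as they lie in one row or one column.

Section~\ref{sec:dp} defines the dynamic program and proves it correct. Section~\ref{sec:preprocessing} preprocesses each curve on its own. Section~\ref{sec:propagation} evaluates many transitions at once, and Section~\ref{sec:time} adds up the running time. The main new ingredient is Lemma~\ref{lem:turn}. Its proof and that of the preprocessing lemma are in Section~\ref{sec:proofs}.

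\subsection{Dynamic program}
\label{sec:dp}

We would like an optimal path to pass through a known point whenever it switches between travelling up a column and travelling along a row. Cell corners and valley endpoints are natural candidates, but they are not enough. Take the curves with vertex levels $0,10,8,20$ and $0,3,1,20$. Here $P$ waits at level $2$ while $Q$ completes its zigzag. Both then rise to level $9$, where $Q$ waits for the zigzag of $P$. The switch happens in the interior of a valley. We repair this by subdividing the curves.

\begin{definition}[return]
Let $v$ be a vertex of $P$. Its \emph{next return} is the smallest $x>v$ with $P(x)=P(v)$, and its \emph{previous return} is the largest $x<v$ with $P(x)=P(v)$, whenever these exist. Returns on $Q$ are defined in the same way.
\end{definition}

We insert both returns of every input vertex as vertices. This is done once, so we do not add the returns of the new vertices. The number of vertices at most triples, and the functions $P$ and $Q$ do not change. If the edge after $v$ is rising, the next return lies on the edge ending at the first later vertex of level at most $P(v)$. The other cases are symmetric. So all returns can be found by linear scans with a stack, and then sorted, in $\Oh((n+m)\log(n+m))$ time.

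From now on, vertices, edges, rows, columns and cells refer to the subdivided curves. Every local extremum of a curve is an input vertex, so we have the following.

\begin{observation}
\label{obs:return}
No return of a local extremum of $P$ or $Q$ lies in the interior of an edge.
\end{observation}

\begin{definition}[portal]
The \emph{portals} of a cell are its four corners and, if it is parallel and has a non-empty valley, the endpoints of the valley.
\end{definition}

\begin{lemma}
\label{lem:turn}
Let $\gamma$ be an optimal path from $(0,0)$ to $(p,q)$, and let $C$ be a parallel cell. Every subpath of $\gamma$ from the bottom side of $C$ to its right side, or from the left side of $C$ to its top side, contains a portal of $C$.
\end{lemma}

We prove Lemma~\ref{lem:turn} in Section~\ref{sec:proofs}. The dynamic program has a value $D(C,t)$ for each cell $C$ and each portal $t$ of $C$. In the base case $C$ is the bottom left cell, and $D(C,t)=\dist((0,0),t)$, which Lemma~\ref{lem:cell} gives in constant time. For every other cell,
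\begin{equation}
\label{eq:dp}
  D(C,t)=\min_{C',\,s}\ \big(D(C',s)+\dist(s,t)\big).
\end{equation}
Here $C'$ ranges over all cells below $C$ in its column and all cells to the left of $C$ in its row, and $s$ ranges over the portals of $C'$ with $s\le t$. An empty minimum is $\infty$.

\begin{lemma}
\label{lem:correct}
If $C$ is the top right cell, then $D(C,(p,q))=d_{CDTW}(P,Q)$.
\end{lemma}

\begin{proof}
Every finite value of $D$ is the cost of a path from $(0,0)$, so $D(C,(p,q))\ge d_{CDTW}(P,Q)$. For the converse we may assume that there is more than one cell.

Let $\gamma$ be an optimal path from $(0,0)$ to $(p,q)$. Cut $\gamma$ where it first meets each interior grid line, ordering simultaneous cuts arbitrarily. This gives subpaths $\gamma_1,\dots,\gamma_r$, some of which may be single points, contained in cells $C_1,\dots,C_r$. Each $C_{i+1}$ is the upper or right neighbour of $C_i$. Call $C_i$, for $1<i<r$, a \emph{turn} if the steps from $C_{i-1}$ to $C_i$ and from $C_i$ to $C_{i+1}$ have different directions. At a turn, $\gamma_i$ runs from the bottom side to the right side, or from the left side to the top side.

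If a turn $C_i$ is parallel, then $\gamma_i$ contains a portal of $C_i$ by Lemma~\ref{lem:turn}. If it is opposite, we reroute $\gamma_i$ through the corner shared by the two sides, which keeps the cost by Lemma~\ref{lem:cell}. Now mark one portal on the path in each turn, and mark $(0,0)$ in $C_1$ and $(p,q)$ in $C_r$. Consecutive marked cells are distinct and share a row or a column, so consecutive marks form a transition of~\eqref{eq:dp}. By induction, the value of $D$ at each mark is at most the cost of the path up to that mark.
\end{proof}

The recurrence has $\Oh(nm(n+m))$ transitions. It remains to evaluate them faster than one at a time.

\subsection{Preprocessing}
\label{sec:preprocessing}

We describe the transitions within columns on which $P$ is rising. Falling columns and rows are handled by the two symmetries, using three further copies of the structures below.

Build a balanced binary tree whose leaves are the rows, in order. A \emph{block} is the set of rows under an inner node. The two children divide the block into a lower and an upper half, which meet along a grid line $y=\mu$. When working with a block, we use this $\mu$ in the definitions of Section~\ref{sec:column}. The \emph{vertices of the block} are the vertices of $Q$ that bound its rows. For each such vertex $y$, let $G_y$ be an antiderivative of $M_{y,\mu}$ if $y\le\mu$, and of $M_{\mu,y}$ if $y>\mu$. The constants of integration are irrelevant.

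\begin{lemma}
\label{lem:tables}
For a block of $k$ rows, the real line can be cut into $\Oh(k)$ \emph{elementary intervals}, on each of which $\Phi(\cdot,y)$ and $G_y$ are polynomials of degree at most two for every vertex $y$ of the block. Consider the following queries.
\begin{enumerate}
\item Given a vertex $y$ of the block and an elementary interval, return these two polynomials.
\item Given vertices $y\le\mu\le y'$ of the block, return a threshold of $M_{y,\mu}-M_{\mu,y'}$ and, if it is finite, an elementary interval containing it.
\end{enumerate}
We can compute the elementary intervals and answer queries either in $\Oh(1)$ time after $\Oh(k^2\log k)$ preprocessing, or in $\Oh(\log k)$ time after $\Oh(k\log^2k)$ preprocessing.
\end{lemma}

The proof is in Section~\ref{sec:tables}. The structure depends only on $Q$, so all rising columns share it.

\subsection{Propagation step}
\label{sec:propagation}

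Fix a rising column with levels $[a^-,a^+]$, and a block of $k$ rows. The \emph{sources} are the portals of the cells of this column in the lower half of the block. We assume that their values are known, write them as $D(s)$, and discard those that are infinite. The \emph{targets} are the portals of the cells of this column in the upper half. A point is listed once for each cell of which it is a portal. For a source $s=(a_s,y_s)$ and a target $t=(a_t,y_t)$ we have $y_s\le\mu\le y_t$, so $s\le t$ holds exactly when $a_s\le a_t$.

\begin{lemma}
\label{lem:propagate}
The values $\min\{D(s)+\dist(s,t): s\text{ is a source},\ a_s\le a_t\}$ can be computed for all targets $t$ with $\Oh(k\log k)$ queries to Lemma~\ref{lem:tables} and $\Oh(k\log k)$ additional time.
\end{lemma}

\begin{proof}
There are three steps. We separate each distance into a source part and a target part, compute the lower envelope of the source parts, and then find the best piece of the envelope for each target. We locate every portal level and every endpoint of an envelope piece among the elementary intervals once, by binary search. After that, evaluating $\Phi(\cdot,y)$ or $G_y$ at such a level takes one query.

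\medskip\noindent\emph{Step 1: separating the distance.}
For a source $s$, let $\hat y_s$ be $y_s$ rounded down to a vertex of $Q$. For a target $t$, let $\hat y_t$ be $y_t$ rounded up. If $\hat y_s\ne y_s$, then $s$ is a valley endpoint, so on $[\hat y_s,y_s]$ the curve $Q$ rises to level $a_s$. By~\eqref{eq:W}, $W(a,\cdot)$ is then non-increasing on $[\hat y_s,y_s]$ for every $a\ge a_s$. In the same way, $W(a,\cdot)$ is non-decreasing on $[y_t,\hat y_t]$ for every $a\le a_t$. Therefore, on $[a_s,a_t]$,
\[
  M_{y_s,y_t}=M_{\hat y_s,\hat y_t}=\min(M_{\hat y_s,\mu},M_{\mu,\hat y_t}).
\]
Write $G_s=G_{\hat y_s}$ and $G_t=G_{\hat y_t}$. By Observation~\ref{obs:threshold}, the first term of this minimum is optimal up to a threshold and the second term after it. So for $a_s\le a_t$,
\[
  \int_{a_s}^{a_t}M_{y_s,y_t}(a)\,da=\min_{a_s\le\theta\le a_t}\big(G_s(\theta)-G_s(a_s)+G_t(a_t)-G_t(\theta)\big).
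\]
Define $F_s(\theta)=D(s)-\Phi(s)-G_s(a_s)+G_s(\theta)$. Lemma~\ref{lem:column} now gives
\begin{equation}
\label{eq:split}
  D(s)+\dist(s,t)=\Phi(t)+G_t(a_t)+\min_{a_s\le\theta\le a_t}\big(F_s(\theta)-G_t(\theta)\big).
\end{equation}
The value of $\Phi$ at a portal differs from its value at the rounded point by an integral over part of one edge, so it takes one query and constant time.

\medskip\noindent\emph{Step 2: the envelope of the sources.}
Let $F(\theta)=\min\{F_s(\theta):a_s\le\theta\}$. We insert the sources in order of non-decreasing $\hat y_s$, and maintain the current $F$ on $[a^-,a^++1)$ as a partition into intervals $[l,r)$, kept in a balanced search tree. Each interval is labelled either by $\infty$, if $F$ is infinite on it, or by a source $s'$ such that $a_{s'}\le l$ and $F=F_{s'}$ on it.

Let $s$ be the next source. For every earlier source $s'$ we have $M_{\hat y_{s'},\mu}\le M_{\hat y_s,\mu}$, so $F_s-F_{s'}$ is non-decreasing. Split the partition at $a_s$, and scan the intervals from $a_s$ to the right. If $[l,r)$ has label $\infty$, or a label $s'$ with $F_s(r)<F_{s'}(r)$, then $F_s<F$ on it. We delete it and continue. At the first interval where this fails, we find the smallest $\theta\in[l,r]$ with $F_s(\theta)\ge F_{s'}(\theta)$, shorten the interval to $[\theta,r)$, and stop. Finding $\theta$ takes a binary search over the elementary intervals and one equation of degree at most two. Stopping is correct, because $F_s\ge F_{s'}\ge F$ from $\theta$ onwards. If the scan runs out of intervals, put $\theta=a^++1$. Finally, we insert $[a_s,\theta)$ with label $s$. Empty intervals are dropped.

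Each insertion creates at most two intervals and solves for at most one $\theta$. Every scanned interval except the last is deleted. So this step uses $\Oh(k\log k)$ queries and time.

Let $J_1,\dots,J_K$, with $K=\Oh(k)$, be the closures of the final intervals that are labelled by sources, from left to right. Let $s_1,\dots,s_K$ be their labels. For every target $t$,
\begin{equation}
\label{eq:pieces}
  \min_{s,\,\theta\,:\,a_s\le\theta\le a_t}\big(F_s(\theta)-G_t(\theta)\big)
  =\min_{i,\,\theta\,:\,\theta\in J_i,\ \theta\le a_t}\big(F_{s_i}(\theta)-G_t(\theta)\big).
\end{equation}
Indeed, every pair $(s_i,\theta)$ on the right is allowed on the left. Conversely, every pair $(s,\theta)$ on the left satisfies $F_s(\theta)\ge F(\theta)=F_{s_i}(\theta)$ for some $i$ with $\theta\in J_i$. By~\eqref{eq:split}, it remains to compute~\eqref{eq:pieces}.

\medskip\noindent\emph{Step 3: answering the targets.}
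Let $E(i,t)=\min_{\theta\in J_i}(F_{s_i}(\theta)-G_t(\theta))$. The derivative of $F_{s_i}-G_t$ is $M_{\hat y_{s_i},\mu}-M_{\mu,\hat y_t}$. So on any closed bounded interval, $F_{s_i}-G_t$ is minimised at the point nearest to the threshold of this derivative. In particular, $E(i,t)$ takes $\Oh(1)$ queries.

For a target $t$, the intervals contained in $(-\infty,a_t]$ form a prefix $J_1,\dots,J_{i(t)}$, which we find by binary search. At most one further interval meets $(-\infty,a_t]$, and we minimise over that intersection directly. What is left is to compute $\min_{i\le i(t)}E(i,t)$.

Sort the targets by non-decreasing $\hat y_t$. If $i<j$ and $t$ precedes $t'$, then
\begin{equation}
\label{eq:monotone}
  E(i,t)\le E(j,t)\quad\Longrightarrow\quad E(i,t')\le E(j,t').
\end{equation}
To see this, note that $G_t-G_{t'}$ is non-decreasing, since $M_{\mu,\hat y_t}\ge M_{\mu,\hat y_{t'}}$. Let $c$ be its value at the right end of $J_i$. Then $E(i,t')\le E(i,t)+c$ and $E(j,t')\ge E(j,t)+c$.

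We process $j=1,\dots,K$ and maintain, for every target, an index $i\le j$ that minimises $E(i,t)$. We store this as a partition of the sorted targets into runs with a common index. The runs are kept in an array used as a stack, with the first run on top. By~\eqref{eq:monotone}, the targets for which $j$ is strictly better than all earlier indices form a prefix of the sorted list. To find it, we pop the top run as long as $j$ is strictly better at its last target. We then use binary search in the remaining top run, if there is one, shorten that run, and push the prefix if it is non-empty. After processing $j$, we answer each target with $i(t)=j$ by a binary search in the array. There are $\Oh(k)$ pushes, pops and binary searches, which proves the lemma.
\end{proof}

\subsection{Running time analysis}
\label{sec:time}

\begin{theorem}
\label{thm:main}
Let $P$ and $Q$ be one-dimensional polygonal curves with $n$ and $m$ vertices. Then $d_{CDTW}(P,Q)$ can be computed exactly and deterministically in time
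\[
  \Oh\Big(\min\big\{(n+m)^2\log^2(n+m),\ nm\log^3(n+m)\big\}\Big).
\]
\end{theorem}

\begin{proof}
Subdivide the curves, preprocess all blocks, compute the base case, and set all other values of $D$ to $\infty$. Visit the cells row by row from the bottom, and from left to right within each row. Let $C$ be the current cell. Unless $C$ is in the top row, its top side lies on the dividing line of exactly one block. Apply Lemma~\ref{lem:propagate} to this block in the column of $C$, and replace the value of each target by the result if that is smaller. Do the same for the right side of $C$ and the row of $C$.

Any two cells of a column lie in different halves of exactly one block. The step for this block is executed when the last cell of its lower half is visited, which is before any cell of its upper half. The same holds in rows. By induction, the values of each cell satisfy~\eqref{eq:dp} by the time the cell is visited. Lemma~\ref{lem:correct} then gives the answer.

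The sizes $k$ of the blocks of rows satisfy $\sum k=\Oh(m\log m)$ and $\sum k^2=\Oh(m^2)$. With the first option of Lemma~\ref{lem:tables}, preprocessing takes $\Oh(m^2\log m)$ time, and each of the $\Oh(n)$ columns takes $\Oh(m\log^2m)$ time. With the second option, preprocessing and each column take $\Oh(m\log^3m)$ time. Adding the symmetric terms for the rows, and choosing the better option, gives the stated bound.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:turn} and~\ref{lem:tables}}
\label{sec:proofs}

We prove Lemma~\ref{lem:turn} by contradiction. A turn that avoids all portals joins a vertical segment of the path to a horizontal one. A balance condition forces the first to reach back past a local maximum of $Q$, and the second to reach forward past a local minimum of $P$. This leaves room to exchange the order in which the two curves are traversed. Sections~\ref{sec:balance} to~\ref{sec:on} carry out this argument, and Section~\ref{sec:tables} proves Lemma~\ref{lem:tables}.

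\subsection{Balanced segments}
\label{sec:balance}

\begin{lemma}
\label{lem:balance}
Let $\gamma$ be an optimal path from $(0,0)$ to $(p,q)$. Let $x$ be in the interior of a rising edge of $P$, let $a=P(x)$, and let $\{x\}\times[y_0,y_1]$ be the intersection of $\gamma$ with the vertical line at $x$. Then
\[
  r^+(a;y_0,y_1)=r^-(a;y_0,y_1).
\]
The same holds for horizontal lines, with the roles of $P$ and $Q$ exchanged.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:column} to the part of $\gamma$ in the column of $x$, and let $s$ and $t$ be its endpoints. Then $W(b,\eta(b))=M_{y_s,y_t}(b)$ for almost every level $b$ of the column. As $b$ tends to $a$ from below, $\eta(b)$ tends to $y_0$. As $b$ tends to $a$ from above, $\eta(b)$ tends to $y_1$. By continuity, $W(a,y_0)=M_{y_s,y_t}(a)=W(a,y_1)$. Now use~\eqref{eq:W}.
\end{proof}

\subsection{The shape of a turn without portals}
\label{sec:shape}

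Suppose that Lemma~\ref{lem:turn} fails for $\gamma$ and $C=[x^-,x^+]\times[y^-,y^+]$. By the two symmetries, we may assume that both edges of $C$ are rising, and that the subpath from $s=(x_s,y^-)$ to $t=(x^+,y_t)$ contains no portal of $C$. Since $s$ and $t$ are not corners,
\[
  x^-<x_s<x^+\qquad\text{and}\qquad y^-<y_t<y^+ .
\]
Put $a=P(x_s)$ and $b=Q(y_t)$. The subpath is the one given by Lemma~\ref{lem:cell}. If $s$ were on or above the valley line, the subpath would follow the bottom side of $C$ to a valley endpoint or to the bottom right corner. If $t$ were on or above the valley line, it would arrive along the right side of $C$ from such a point. These points are portals. So $s$ and $t$ lie strictly below the valley line, that is,
\[
  Q(y^-)<a\qquad\text{and}\qquad b<P(x^+).
\]

Let $\{x_s\}\times[y_0,y_1]$ and $[x_0,x_1]\times\{y_t\}$ be the intersections of the whole path $\gamma$ with the lines $x=x_s$ and $y=y_t$. Lemma~\ref{lem:cell} leaves two cases, shown in Figure~\ref{fig:exchange}.
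\begin{itemize}
\item If $b<a$, the subpath goes up from $s$ to $(x_s,y_t)$ and then right to $t$. Here $y_1=y_t$ and $x_0=x_s$.
\item If $a\le b$, the subpath goes up to the valley point $(x_s,y_1)$, along the valley to $(x_0,y_t)$, and then right to $t$. Here $Q(y_1)=a$ and $P(x_0)=b$.
\end{itemize}
In both cases $y^-<y_1\le y_t$, and $Q$ is rising and at most $a$ on $[y^-,y_1]$. Likewise $x_s\le x_0<x^+$, and $P$ is rising and at least $b$ on $[x_0,x^+]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\small}]
  \begin{scope}
    \fill[black!10] (-0.5,2.0) rectangle (0.7,3.0);
    \draw[thick] (0,-0.3) -- (0,2.6) -- (3.3,2.6);
    \draw[thick,dashed] (0,0.9) -- (2.3,0.9) -- (2.3,2.6);
    \node[left] at (0,0.9) {$(x_s,y')$};
    \node[above] at (2.3,2.6) {$(\bar x,y_t)$};
    \node at (-0.27,2.78) {$C$};
  \end{scope}
  \begin{scope}[xshift=7cm]
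    \fill[black!10] (-0.5,1.5) rectangle (1.1,3.0);
    \draw[thick] (0,-0.3) -- (0,2) -- (0.6,2.6) -- (3.8,2.6);
    \draw[thick,dashed] (0,0.3) -- (2.4,0.3) -- (3,0.9) -- (3,2.6);
    \node[left] at (0,0.3) {$(x_s,y'')$};
    \node[below] at (2.4,0.3) {$(x',y'')$};
    \node[right] at (3,0.9) {$(x'',y')$};
    \node[above] at (3,2.6) {$(x'',y_t)$};
    \node at (-0.27,2.78) {$C$};
  \end{scope}
\end{tikzpicture}
\caption{The path $\gamma$ (solid) and its replacement (dashed), for $b<a$ (left) and $a\le b$ (right).}
\label{fig:exchange}
\end{figure}

\begin{observation}
\label{obs:extrema}
There are parameters $y_0<u<y'<y^-$ and $x^+<x'<v<x_1$ such that:
\begin{enumerate}
\item $u$ is a local maximum of $Q$, the curve $Q$ is falling on $[u,y']$, $Q(y')=a$, and $Q\le a$ on $[y',y_1]$;
\item $P\ge b$ on $[x_0,x']$, $P(x')=b$, the curve $P$ is falling on $[x',v]$, and $v$ is a local minimum of $P$.
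\end{enumerate}
\end{observation}

\begin{proof}
The interval $[y^-,y_1]$ shows that $r^-(a;y_0,y_1)>0$. By Lemma~\ref{lem:balance}, $Q$ is rising and above $a$ on some interval $I\subseteq[y_0,y_1]$ of positive length, which must lie before $y^-$. Let $y'=\sup\{y<y^-:Q(y)>a\}$. Since $Q(y^-)<a$, we have $y'<y^-$ and $Q(y')=a$. Also $Q\le a$ on $[y',y_1]$, and $Q$ is falling just before $y'$. Let $[u,y']$ be the longest interval ending at $y'$ on which $Q$ is falling. The interval $I$ lies before $y'$ and hence before $u$. So $y_0<u$, and $u$ is a local maximum.

For the second part, $P$ is rising and above $b$ on $(x_0,x^+]$. By Lemma~\ref{lem:balance} for the line $y=y_t$, it is rising and below $b$ on some interval in $[x^+,x_1]$. Let $x'=\inf\{x>x^+:P(x)<b\}$, and let $[x',v]$ be the longest interval starting at $x'$ on which $P$ is falling. The rising interval lies after $v$, so $v<x_1$ and $v$ is a local minimum.
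\end{proof}

\subsection{Turns that miss the valley}
\label{sec:off}

Assume $b<a$. The curve $P$ rises from level $a$ at $x_s$ and is at level $b$ at $x'$. So there is a first $\bar x\in(x_s,x')$ with $P(\bar x)=a$, and $P>a$ on $(x_s,\bar x)$. By Observation~\ref{obs:extrema}, $\gamma$ contains the polygonal path
\[
  (x_s,y')\to(x_s,y_t)\to(\bar x,y_t).
\]
Replace it by
\[
  (x_s,y')\to(\bar x,y')\to(\bar x,y_t).
\]
The two vertical segments have equal cost, since $P(x_s)=P(\bar x)$. The cost of the horizontal segment changes from $\int_{x_s}^{\bar x}(P(x)-b)\,dx$ to $\int_{x_s}^{\bar x}(P(x)-a)\,dx$. We have saved $(a-b)(\bar x-x_s)>0$, which contradicts the optimality of $\gamma$.

\subsection{Turns that meet the valley}
\label{sec:on}

Assume $a\le b$. This is where the subdivision is used. We claim that
\begin{equation}
\label{eq:overshoot}
  Q(u)>b\qquad\text{and}\qquad P(v)<a .
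\end{equation}
By Observation~\ref{obs:extrema}, $Q(u)>a$ and $Q<Q(u)$ on $(u,y_1]$. On $[y_1,y_t]$ the curve $Q$ rises from $a$ to $b$. If $Q(u)\le b$, the next return of $u$ would lie in $(y_1,y_t]\subset(y^-,y^+)$, contrary to Observation~\ref{obs:return}. Similarly, $P(v)<b$ and $P>P(v)$ on $[x_0,v)$, while $P$ rises from $a$ to $b$ on $[x_s,x_0]$. If $P(v)\ge a$, the previous return of $v$ would lie in $[x_s,x_0)\subset(x^-,x^+)$. This proves~\eqref{eq:overshoot}.

Put $\delta=b-a$, $y''=y'-\delta$ and $x''=x'+\delta$. By~\eqref{eq:overshoot}, we have $u<y''$ and $x''<v$. So $Q$ falls from $b$ to $a$ on $[y'',y']$, and $P$ falls from $b$ to $a$ on $[x',x'']$. The path $\gamma$ contains
\[
  \pi:\quad(x_s,y'')\to(x_s,y_1)\to(x_0,y_t)\to(x'',y_t),
\]
which we compare with
\[
  \tilde\pi:\quad(x_s,y'')\to(x',y'')\to(x'',y')\to(x'',y_t).
\]
Both middle segments have height zero. Along the first, the two curves rise together from $a$ to $b$. Along the second, they fall together from $b$ to $a$. Let
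\[
  X=\int_{x_0}^{x'}|P(x)-b|\,dx\qquad\text{and}\qquad Y=\int_{y'}^{y_1}|a-Q(y)|\,dy .
\]
On both vertical segments $P$ is at level $a$, and on both horizontal segments $Q$ is at level $b$. Each of the intervals $[y'',y']$, $[y_1,y_t]$, $[x_s,x_0]$ and $[x',x'']$ contributes $\delta^2/2$ when it is traversed by one of these segments. Adding up segment by segment,
\begin{align*}
  \cost(\pi)&=(\delta^2/2+Y)+0+(X+\delta^2/2),\\
  \cost(\tilde\pi)&=(\delta^2/2+X)+0+(Y+\delta^2/2).
\end{align*}
So replacing $\pi$ by $\tilde\pi$ gives a second optimal path. It meets the line $x=x_s$ exactly in $\{x_s\}\times[y_0,y'']$, whereas $\gamma$ meets it in $\{x_s\}\times[y_0,y_1]$. Applying Lemma~\ref{lem:balance} to both paths and subtracting, we get
\[
  r^+(a;y'',y_1)=r^-(a;y'',y_1).
\]
The left side is zero, because $Q$ is falling on $[y'',y']$ and at most $a$ on $[y',y_1]$. The right side is at least $y_1-y^->0$. This contradiction completes the proof of Lemma~\ref{lem:turn}.\qed

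\subsection{Preprocessing a block}
\label{sec:tables}

We now prove Lemma~\ref{lem:tables}. Let $y<y'$ be consecutive vertices of the block. Call a function of $a$ \emph{simple} if it is continuous and piecewise quadratic, with no breakpoints other than $Q(y)$ and $Q(y')$. The difference $\Phi(a,y')-\Phi(a,y)=\int_y^{y'}|a-Q(w)|\,dw$ is simple. By~\eqref{eq:W},
\[
  M_{y,y'}(a)=W(a,y)-2r^-(a;y,y')=-\partial_a\Phi(a,y)+|a-Q(y)|-2r^-(a;y,y'),
\]
because on a single rising edge the part below level $a$ comes first, and on a falling edge $W(a,\cdot)$ is constant. Hence $M_{y,y'}$ has an antiderivative $H_{y,y'}$ that equals $-\Phi(\cdot,y)$ plus a simple function.

We work outwards from $\mu$, where $\Phi(\cdot,\mu)=0$ and $G_\mu$ is an antiderivative of $|a-Q(\mu)|$. To \emph{splice} two functions $f$ and $g$ for which $f'-g'$ is non-decreasing, take $f$ to the left of a threshold of $f'-g'$ and $g$ to the right, shifting $g$ by a constant to make the result continuous. If the threshold is infinite, only one of the two functions is used. By Observation~\ref{obs:threshold}, we obtain $G_{y'}$ by splicing $G_y$ and $H_{y,y'}$ when $y\ge\mu$. We obtain $G_y$ by splicing $H_{y,y'}$ and $G_{y'}$ when $y'\le\mu$.

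So all the functions $-\Phi(\cdot,y)$ and $G_y$ arise from the zero function by $\Oh(k)$ additions of simple functions and $k$ splices. Their breakpoints lie among the $k+1$ levels of the vertices of the block and the $k$ thresholds. These at most $2k+1$ numbers define the elementary intervals.

\medskip\noindent\emph{Constant query time.}
On explicit lists of pieces, each addition or splice takes $\Oh(k)$ time. We then sort the breakpoints and tabulate each function on each elementary interval, in $\Oh(k^2)$ time. For each of the $\Oh(k^2)$ pairs $y\le\mu\le y'$, we find a threshold of the non-decreasing function $G_y'-G_{y'}'$ by a binary search over the elementary intervals and one linear equation. Both queries are now table lookups.

\medskip\noindent\emph{Logarithmic query time.}
We represent a function by its leftmost polynomial and, for each breakpoint, the difference between the polynomials to its right and to its left. These are stored in the leaves of a balanced search tree keyed by the breakpoints, and each inner node stores the sum of its leaves. Every tree has $\Oh(k)$ leaves. The polynomial at any level is a prefix sum, which takes $\Oh(\log k)$ time.

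Adding a simple function inserts or changes $\Oh(1)$ leaves. A splice joins a prefix of one tree to a suffix of another, with one new leaf between them. With path copying~\cite{ST}, both operations take $\Oh(\log k)$ time and leave their operands intact. The threshold for a splice is found in $\Oh(\log^2k)$ time, by binary search over the breakpoints of one function and then over those of the other. So we obtain all elementary intervals in $\Oh(k\log^2k)$ time.

We now repeat the construction with trees that all have the same balanced shape, with one leaf per elementary interval and zero differences allowed. Each addition or splice copies $\Oh(1)$ root-to-leaf paths. The first kind of query is again a prefix sum. For the second kind, we descend the trees of $G_y$ and $G_{y'}$ together while maintaining prefix sums. At each node, we evaluate $G_y'-G_{y'}'$ in constant time at the level separating the two children. We go left if the value is positive, and right otherwise. At the leaf the function is linear, and we read off a threshold. Both queries take $\Oh(\log k)$ time, which proves Lemma~\ref{lem:tables}.\qed

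\section{Conclusion}

We reduced the time needed to compute CDTW of one-dimensional curves from $\Oh(n^5)$ to $\Oh(n^2\log^2n)$. The improvement rests on the fact that, after a linear-size subdivision, an optimal path needs to switch between rows and columns only at cell corners and valley endpoints.

We prove no lower bound, and we leave open whether the logarithmic factors can be removed or subquadratic time can be reached. Since our algorithm bypasses the boundary cost functions of~\cite{BNW}, it does not determine their worst-case complexity either. Finally, our exchange argument uses that a curve on the line must revisit a point in order to get back past it. This fails in the plane, so a comparable result under polygonal norms appears to need a different idea.

\end{document}
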